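\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\GL}{\mathrm{GL}}

\title{On the Natural Boundaries of Linear Twists of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for almost every real $\alpha$, the twist by $e^{2\pi i n\alpha}$ of an arithmetic $L$-function of any degree at least two has a vertical line as its natural boundary. This follows from a P\'olya--Carlson dichotomy for Dirichlet series with algebraic integer coefficients.
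\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we show that almost all linear twists of an arithmetic $L$-function of degree $d\ge 2$ have a natural boundary.

This result bears on the theory of twists developed by Kaczorowski and Perelli. They proved in \cite{KP6} and \cite{KPres} that the twist of an $L$-function of degree $d$ by $e^{2\pi i\alpha n^\lambda}$ is meromorphic on $\C$ whenever $0<\lambda\le 1/d$. For larger exponents the theory is far less complete (see \cite{Perelli}), and the basic case is the linear twist $\lambda=1$. Our theorem applies in every degree and requires no automorphy.

To state it, write $e(z)=e^{2\pi i z}$. Let $F(s)=\sum_{n\ge1}a(n)n^{-s}$ be a Dirichlet series whose coefficients have polynomial growth. The {\bf linear twist} of $F$ by $\alpha\in\R$ is
\[ F(s,\alpha)=\sum_{n\ge 1}\frac{a(n)e(n\alpha)}{n^s}. \]
We denote by $\theta(\alpha)\in[-\infty,\infty)$ the infimum of those $\sigma$ for which $F(s,\alpha)$ extends holomorphically to $\re s>\sigma$. If $\theta(\alpha)$ is finite, we call the line $\re s=\theta(\alpha)$ a {\bf natural boundary} when $F(s,\alpha)$ has no meromorphic continuation to a neighbourhood of any of its points.

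For a Dirichlet $L$-function every linear twist is a combination of Lerch zeta functions, and so is meromorphic on $\C$. For $F=\zeta^2$ and rational $\alpha$, the continuation goes back to Estermann \cite{Estermann}. In general, twists by rational numbers can be studied through twists by Dirichlet characters. This leaves the following question.

\begin{problem}\label{problem}
Let $F$ be an $L$-function of degree $d\ge2$. Do the linear twists of $F$ by irrational numbers extend meromorphically to $\C$?
\end{problem}

Some of them do. Reznikov \cite{Reznikov} continued the twists of Maass form $L$-series by quadratic irrationals, using closed geodesics. This parallels the work of Hecke \cite{Hecke} on $\sum(\{n\alpha\}-\frac12)n^{-s}$, a series that Hardy and Littlewood \cite{HL} showed to have a natural boundary when $\alpha$ is very well approximable. For $d\ge3$, estimates for exponential sums give upper bounds for $\theta$. For instance, Miller \cite{Miller} obtains $\theta\le 3/4$ for cusp forms on $\GL_3(\Z)$. In these degrees we know of no earlier result that rules out continuation for a set of $\alpha$ of positive measure.

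We call the sequence $a(n)$ {\bf arithmetic} if it lies in the ring of integers $\cO_K$ of a number field $K\subset\C$, and $\iota(a(n))$ has polynomial growth for every embedding $\iota\colon K\to\C$. We call it a {\bf quasi-polynomial} if there is an $m\ge1$ such that, for all large $n$, it is given by a polynomial in $n$ on each residue class modulo $m$. Our main theorem is a dichotomy.

\begin{theorem}\label{t:main}
Let $a(n)$ be an arithmetic sequence.
\begin{enumerate}
\item If $a(n)$ is a quasi-polynomial, then $F(s,\alpha)$ is meromorphic on $\C$ for every $\alpha\in\R$.
\item Otherwise, for almost every $\alpha\in\R$, the number $\theta(\alpha)$ is finite and the line $\re s=\theta(\alpha)$ is a natural boundary of $F(s,\alpha)$.
\end{enumerate}
\end{theorem}

This answers Problem \ref{problem} in the negative for almost every $\alpha$.

\begin{corollary}\label{c:euler}
Suppose that $a(n)$ is arithmetic and that $F(s)=\prod_pP_p(p^{-s})^{-1}$, where the $P_p$ are polynomials with $P_p(0)=1$, of degree at least $2$ for all large $p$. Then for almost every $\alpha$, the twist $F(s,\alpha)$ has a vertical line as a natural boundary.
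\end{corollary}

The corollary covers $\zeta(s)^d$ for $d\ge2$, the Dedekind zeta function of every number field other than $\Q$, Artin $L$-functions of dimension at least $2$, and the $L$-functions of nonzero abelian varieties. It also covers symmetric powers and tensor products of holomorphic newforms. Theorem \ref{t:main} gives the same conclusion for $\sum\mu(n)e(n\alpha)n^{-s}$ and for $\sum_pe(p\alpha)p^{-s}$.

There are two ingredients. The first concerns the shape of the boundary, and holds for arbitrary complex coefficients.

\begin{theorem}\label{t:shape}
Let $a(n)$ have polynomial growth. For all $\alpha$ outside a set that is both null and meagre, either $F(s,\alpha)$ is entire, or the line $\re s=\theta(\alpha)$ is a natural boundary.
\end{theorem}

The second excludes the entire case. For an arithmetic sequence, write $\theta_\iota$ for the function $\theta$ attached to $\iota(a(n))$.

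\begin{theorem}\label{t:mean}
If $a(n)$ is arithmetic and is not a quasi-polynomial, then
\[ \sum_{\iota\colon K\to\C}\ \int_0^1\theta_\iota(\alpha)\,d\alpha\ \ge\ 0. \]
\end{theorem}

\begin{remark}
The inequality is sharp. If $a(n)$ is the indicator function of the powers of $2$, then $F(s,\alpha)$ is a power series in $2^{-s}$ with radius of convergence $1$, so $\theta=0$ identically.
\end{remark}

For $L$-functions whose coefficients need not be algebraic, we prove a counterpart in the sense of Baire category. Let $\mathcal S^\sharp$ be the extended Selberg class, which is recalled in \S\ref{s:standard}.

\begin{theorem}\label{t:generic}
Let $F\in\mathcal S^\sharp$ have integer degree $d\ge2$ and conductor $q$, with $a(1)=1$. Suppose that the following hold for infinitely many primes $p$.
\begin{enumerate}
\item We have $\sum_{p\nmid n}a(n)n^{-s}=P_p(p^{-s})F(s)$, where $P_p$ is a polynomial of degree $d$ whose leading coefficient has absolute value $1$.
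\item For each nonprincipal character $\chi$ modulo $p$, the series $\sum a(n)\chi(n)n^{-s}$ lies in $\mathcal S^\sharp$, with degree $d$ and conductor $qp^d$.
\end{enumerate}
Then for all $\alpha$ outside a meagre set we have $\frac12\le\theta(\alpha)\le1$, and the line $\re s=\theta(\alpha)$ is a natural boundary of $F(s,\alpha)$.
\end{theorem}

By \cite{GJ} and \cite{JS}, these hypotheses hold for the $L$-function of any unitary cuspidal automorphic representation of $\GL_d$ over $\Q$ that is tempered at infinity.

\begin{remark}
Our theorems do not decide Problem \ref{problem} for any prescribed irrational $\alpha$. Nor do they locate the boundary exactly. One expects it to be the critical line for almost every $\alpha$, and we prove only the bounds in Theorem \ref{t:mean} and Remark \ref{r:upper}.
\end{remark}

In \S\ref{s:shape} we prove Theorem \ref{t:shape} by letting $\alpha$ move into the upper half-plane. Continuation in $s$ along a thin rectangle, for a set of $\alpha$ of positive measure, forces nontangential bounds at almost every point of that set. These bounds give continuation to a whole half-plane. The argument is a form of Hartogs' power series method \cite{Hartogs}, as in the boundary cross theorems of several complex variables \cite{PN}. The statement resembles the classical results on random Dirichlet series \cite[Chapter 4]{Kahane}, although the phases $e(n\alpha)$ are far from independent.

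For Theorem \ref{t:mean} we use the Hankel determinants
\[ H_N=\det\big(a(j+k-1)\big)_{1\le j,k\le N}, \]
as Carlson \cite{Carlson}, P\'olya \cite{Polya} and Salem \cite{Salem45} did for power series with integer coefficients. We show that every sequence of polynomial growth satisfies
\begin{equation}\label{e:hankel}
\limsup_{N\to\infty}\frac{\log|H_N|}{N\log N}\ \le\ \int_0^1\theta(\alpha)\,d\alpha .
\end{equation}
In \S\ref{s:exist} we deduce Theorems \ref{t:main} and \ref{t:mean} from (\ref{e:hankel}) by taking the norm of $H_N$. Theorem \ref{t:generic} is proved in \S\ref{s:generic}, and (\ref{e:hankel}) is proved in \S\ref{s:hankel}.

\section{Preliminaries for linear twists}

\subsection{Notation}

Fix $A\ge0$ with $a(n)\ll n^A$, so that $\theta\le A+1$. Let $\HH$ be the upper half-plane, and write $z=x+iy$. We put
\[ F(s,z)=\sum_{n\ge1}a(n)e(nz)n^{-s}. \]
This is holomorphic on $\C\times\HH$. For fixed $s$ it is bounded on each half-plane $y\ge y_*>0$, and it decays exponentially as $y\to\infty$. On the region $\re s\ge A+2$, $y\ge0$, it is continuous and bounded by a constant $M_0$.

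A {\bf cone} at $\alpha\in\R$ is a set $\Lambda_\kappa(\alpha)=\{z\in\HH:|x-\alpha|\le\kappa y\}$ with $\kappa>0$.

\subsection{Fractional integration}

Termwise differentiation and integration give
\begin{align}
\partial_z^lF(s,z)&=(2\pi i)^lF(s-l,z),\label{e:diff}\\
F(s+w,z)&=\frac{(2\pi)^w}{\Gamma(w)}\int_0^\infty F(s,z+it)\,t^{w-1}\,dt\qquad(\re w>0)\label{e:int}
\end{align}
for $z\in\HH$. Formula (\ref{e:int}) also holds for real $z$ if in addition $\re(s+w)>A+1$.

\begin{lemma}\label{l:ray}
If $F(s_1,\alpha+iy)$ is bounded for $y>0$, then $\theta(\alpha)\le\re s_1$.
\end{lemma}

\begin{proof}
Take $s=s_1$ and $z=\alpha$ in (\ref{e:int}). The right side is holomorphic for $\re w>0$.
\end{proof}

\begin{remark}\label{r:upper}
If $\sum|a(n)|^2n^{-2\sigma}<\infty$, then $F(\sigma,z)$ belongs to the Hardy space $H^2$ in the variable $e(z)$. It is therefore bounded on almost every vertical ray, and $\theta\le\sigma$ almost everywhere. In particular, $\theta\le\frac12$ almost everywhere for $\zeta^d$, for $1/\zeta$, and for Dedekind zeta functions.
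\end{remark}

\subsection{Harmonic measure}

For a closed set $E\subset\R$, let
\[ \omega(z,E)=\frac1\pi\int_E\frac{y\,dt}{(x-t)^2+y^2}. \]
We need two standard facts \cite[Chapters I and II]{Garnett}. The first is Fatou's theorem: for almost every $\alpha\in E$, we have $\omega(z,E)\to1$ as $z\to\alpha$ within any cone. The second is the two constants theorem. If $c$ is holomorphic on $\HH$ and continuous on $\HH\cup\R$, with $|c|\le M'$ everywhere and $|c|\le M$ on $E$, then
\begin{equation}\label{e:two}
|c(z)|\le M^{\omega(z,E)}(M')^{1-\omega(z,E)} .
\end{equation}

\subsection{Regular points}

Let $\mathcal U$ be the countable family of open rectangles that have horizontal and vertical sides, have vertices in $\Q(i)$, and meet the half-plane $\re s>A+2$. For $U\in\mathcal U$ and an integer $M\ge M_0$, let $E(U,M)$ be the set of $\alpha\in\R$ with the following property: some holomorphic function on $U$, bounded by $M$, agrees with $F(s,\alpha)$ on $U\cap\{\re s>A+2\}$.

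By Montel's theorem, each $E(U,M)$ is closed. We have $\theta(\alpha)\le\sigma$ if and only if $\alpha\in\bigcup_ME(U,M)$ for every $U\in\mathcal U$ whose closure lies in $\re s>\sigma$. Hence $\theta$ is a Borel function.

\begin{definition}
A point $\alpha\in\R$ is {\bf regular} if, whenever $\alpha\in E(U,M)$, we have $\omega(z,E(U,M))\to1$ as $z\to\alpha$ within any cone. It is {\bf generic} if it lies on the boundary of no set $E(U,M)$.
\end{definition}

By Fatou's theorem, almost every point is regular. The boundary of a closed set is nowhere dense, so the points that are not generic form a meagre set. Every generic point is regular, because $\omega(z,E)\to1$ as $z$ tends to an interior point of $E$. The points that are not regular therefore form a set that is both null and meagre.

\section{The shape of the boundary}\label{s:shape}

Theorem \ref{t:shape} rests on the following transfer of information from the variable $s$ to the variable $z$.

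\begin{proposition}\label{p:cross}
Let $E=E(U,M)$ and $s_1\in U$. There is an $\varepsilon>0$ such that $F(s_1,z)$ is bounded on the set $\{z\in\HH:\omega(z,E)>1-\varepsilon\}$.
\end{proposition}

\begin{proof}
Choose a conformal map $\varphi$ from the unit disc onto $U$ with $\re\varphi(0)>A+2$. Choose $0<r<1$ such that $\re\varphi(u)>A+2$ for $|u|\le r$. For $y\ge0$ and $k\ge0$, put
\[ c_k(z)=\frac1{2\pi i}\oint_{|u|=r}F(\varphi(u),z)\,\frac{du}{u^{k+1}}. \]
The function $c_k$ is holomorphic on $\HH$, continuous on $\HH\cup\R$, and bounded by $Mr^{-k}$. If $\alpha\in E$, then the $c_k(\alpha)$ are the Taylor coefficients of a function bounded by $M$ on the unit disc, so $|c_k(\alpha)|\le M$. By (\ref{e:two}),
\[ |c_k(z)|\le Mr^{-k(1-\omega(z,E))}. \]

Write $s_1=\varphi(u_1)$, and choose $\varepsilon>0$ with $|u_1|r^{-\varepsilon}<1$. For $z\in\HH$ the function $F(\cdot,z)$ is entire, and so $F(s_1,z)=\sum_kc_k(z)u_1^k$. If $\omega(z,E)>1-\varepsilon$, this sum is bounded by $M/(1-|u_1|r^{-\varepsilon})$.
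\end{proof}

\begin{corollary}\label{c:cone}
Let $\alpha$ be regular, and suppose that $F(s,\alpha)$ continues holomorphically to a rectangle $U\in\mathcal U$. For each $s_1\in U$, the function $F(s_1,z)$ is bounded on every cone at $\alpha$.
\end{corollary}

\begin{proof}
After shrinking $U$, we may assume that $\alpha\in E(U,M)$ for some $M$. Proposition \ref{p:cross} bounds $F(s_1,z)$ on the part of the cone below some height $y_*>0$, and $F(s_1,z)$ is bounded for $y\ge y_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:shape}]
Let $\alpha$ be regular, with $\theta(\alpha)$ finite. Suppose that $F(s,\alpha)$ continues meromorphically to a disc centred on the line $\re s=\theta(\alpha)$. Since poles are isolated, it continues holomorphically to a smaller disc, also centred on that line. It therefore continues to a thin rectangle $U\in\mathcal U$ containing a point $s_1$ with $\re s_1<\theta(\alpha)$. Corollary \ref{c:cone} and Lemma \ref{l:ray} give $\theta(\alpha)\le\re s_1$, a contradiction.
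\end{proof}

In \S\ref{s:hankel} we also need the fact that $\theta$ controls growth in cones.

\begin{proposition}\label{p:growth}
Let $\alpha$ be regular, let $m\ge0$ be an integer, and let $\sigma>\max(\theta(\alpha),-m)$. On every cone at $\alpha$ we have
\[ F(-m,z)\ll y^{-m-\sigma}. \]
\end{proposition}

\begin{proof}
By Corollary \ref{c:cone}, $F(\sigma,z)$ is bounded on every cone at $\alpha$. Fix an integer $l>m+\sigma$. If $z\in\Lambda_\kappa(\alpha)$, then the disc of radius $y/2$ about $z$ lies in $\Lambda_{2\kappa+1}(\alpha)$. Cauchy's estimate and (\ref{e:diff}) thus give $F(\sigma-l,z)\ll y^{-l}$ on $\Lambda_\kappa(\alpha)$. Put $w=l-m-\sigma$, so that $0<w<l$. By (\ref{e:int}),
\[ F(-m,z)\ll\int_0^\infty(y+t)^{-l}t^{w-1}\,dt\ll y^{w-l}=y^{-m-\sigma}. \qedhere \]
\end{proof}

\section{Existence of the boundary}\label{s:exist}

Throughout this section we grant the bound (\ref{e:hankel}), whose proof is independent of what follows here.

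\subsection{The dichotomy}

\begin{lemma}\label{l:kronecker}
If $a(n)$ is arithmetic and $H_N=0$ for all large $N$, then $a(n)$ is a quasi-polynomial.
\end{lemma}

\begin{proof}
By Kronecker's criterion \cite[Chapter I]{Salem63}, the vanishing of $H_N$ for all large $N$ implies that $\sum a(n)X^n$ is a rational function. Thus for large $n$ we have $a(n)=\sum_jR_j(n)\gamma_j^n$, where the $R_j$ are polynomials and the algebraic numbers $\gamma_j^{-1}$ are the poles.

At every place of $K$ the power series converges on the open unit disc. At finite places this follows from integrality, and at infinite places from polynomial growth. Hence $\gamma_j$ has absolute value at most $1$ at every place of $K(\gamma_j)$, and so it is a root of unity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mean}]
By Lemma \ref{l:kronecker}, $H_N$ is a nonzero element of $\cO_K$ for infinitely many $N$. For these $N$ its norm is a nonzero integer, so $\sum_\iota\log|\iota(H_N)|\ge0$. Applying (\ref{e:hankel}) to each sequence $\iota(a(n))$ gives
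\[ 0\le\sum_\iota\limsup_{N\to\infty}\frac{\log|\iota(H_N)|}{N\log N}\le\sum_\iota\int_0^1\theta_\iota(\alpha)\,d\alpha. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $a(n)$ is a quasi-polynomial, then up to a Dirichlet polynomial, $F(s,\alpha)$ is a finite linear combination of series $\sum_ne(n\beta)n^{k-s}$ with $\beta$ real. These are shifts of Lerch zeta functions, and are meromorphic on $\C$.

Otherwise Theorem \ref{t:mean} applies. Each $\theta_\iota$ is bounded above, so each of the integrals is finite. As $\theta$ has period $1$, it is finite almost everywhere. Theorem \ref{t:shape} completes the proof.
\end{proof}

\begin{remark}
For arithmetic sequences this strengthens the P\'olya--Carlson theorem. Suppose that there is a set of $\alpha$ of positive measure for which every derivative of $\sum a(n)X^n$ is bounded on the radius ending at $e(\alpha)$. Then $\theta=-\infty$ on this set, by (\ref{e:diff}) and Lemma \ref{l:ray}. Hence the power series is rational.
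\end{remark}

\subsection{Euler products}

\begin{lemma}\label{l:mult}
Let $a(n)$ be a multiplicative quasi-polynomial with $a(1)=1$. For infinitely many primes $p$, the series $\sum_{j\ge0}a(p^j)X^j$ equals either $1$ or $(1-p^kX)^{-1}$ for some $k\ge0$.
\end{lemma}

\begin{proof}
Choose $m$ and a polynomial $R$ such that $a(n)=R(n)$ for all large $n\equiv1\pmod m$. Let $p\equiv1\pmod m$ be a large prime. If $R=0$, then $a(p^j)=0$ for all $j\ge1$.

Suppose that $R\ne0$, and let $k=\deg R$. For all large $n\equiv1\pmod{pm}$, multiplicativity gives $R(p^jn)=a(p^j)R(n)$. Comparing leading coefficients, we find $a(p^j)=p^{jk}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:euler}]
We have $\sum_ja(p^j)X^j=P_p(X)^{-1}$, and $\deg P_p\ge2$ for all large $p$. By Lemma \ref{l:mult}, $a(n)$ is not a quasi-polynomial, so the second case of Theorem \ref{t:main} holds.
\end{proof}

Lemma \ref{l:mult} also shows that $\mu(n)$ is not a quasi-polynomial. Neither is the indicator function of the primes, since it takes both of the values $0$ and $1$ infinitely often on each class $1\pmod m$.

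\section{Generic twists in the Selberg class}\label{s:generic}

We turn to Theorem \ref{t:generic}. If $\theta(\alpha)<\frac12$ at a generic point, then the bounds of \S\ref{s:shape} hold on a whole interval. We contradict this by producing a pole from a rational point of the interval.

\subsection{The standard twist}\label{s:standard}

A nonzero Dirichlet series $F$ lies in $\mathcal S^\sharp$ if it converges absolutely for $\re s>1$, if $(s-1)^mF(s)$ is entire of finite order for some $m\ge0$, and if a function
\[ \Phi(s)=Q^s\prod_{j=1}^r\Gamma(\lambda_js+\mu_j)F(s)\qquad(Q>0,\ \lambda_j>0,\ \re\mu_j\ge0) \]
satisfies $\Phi(s)=\epsilon\,\overline{\Phi(1-\bar s)}$ with $|\epsilon|=1$. The degree of $F$ is $d=2\sum\lambda_j$, and its conductor is $q=(2\pi)^dQ^2\prod\lambda_j^{2\lambda_j}$. We set $a(t)=0$ when $t$ is not a positive integer.

\begin{theorem}[Kaczorowski--Perelli \cite{KP6}; see also \cite{KPres}]\label{t:KP}
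Let $F\in\mathcal S^\sharp$ have degree $d>0$ and conductor $q$. There are constants $c_F\ne0$ and $s_0$, with $\re s_0=\frac12+\frac1{2d}$, such that the following holds. For $\beta>0$ put $n_\beta=qd^{-d}\beta^d$. Then
\[ F^*(s,\beta)=\sum_{n\ge1}a(n)e(-\beta n^{1/d})n^{-s} \]
is meromorphic on $\C$, and it is entire if $a(n_\beta)=0$. Its residue at $s_0$ is $c_F\,\overline{a(n_\beta)}\,n_\beta^{s_0-1}$.
\end{theorem}

From now on let $F$ be as in Theorem \ref{t:generic}. For $\rho\in\R$ and $\beta>0$, put
\[ G(s;\rho,\beta)=\sum_{n\ge1}a(n)e(n\rho-\beta n^{1/d})n^{-s}. \]

\begin{lemma}\label{l:pole}
Let $p$ satisfy the two hypotheses of Theorem \ref{t:generic}, and let $p\nmid b$. For some $\beta>0$, the function $G(s;b/p,\beta)$ is meromorphic on $\C$ with a pole at $s_0$.
\end{lemma}

\begin{proof}
Let $\chi_0$ be the principal character modulo $p$, and let $\tau(\chi)$ denote the Gauss sum. For every $n$ we have
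\[ e(nb/p)=1-\frac p{p-1}\chi_0(n)+\frac1{p-1}\sum_{\chi\ne\chi_0}\tau(\bar\chi)\chi(bn). \]
Write $1-\frac p{p-1}P_p(X)=\sum_{j=0}^dc_jX^j$. The first hypothesis and $a(1)=1$ give $P_p(0)=1$ and $\sum_ka(p^k)X^k=P_p(X)^{-1}$. Moreover,
\begin{equation}\label{e:cj}
|c_0|=\frac1{p-1},\qquad|c_d|=\frac p{p-1}.
\end{equation}

Let $l\ge1$, and define $\beta$ by $qd^{-d}\beta^d=p^{l-d}$. For $\chi\ne\chi_0$, the twist of $F$ by $\chi$ has conductor $qp^d$, and its coefficient at $p^l$ vanishes. Its contribution to $G$ is therefore entire, by Theorem \ref{t:KP}. Up to an entire function, $G(s;b/p,\beta)$ thus equals
\[ \sum_{j=0}^dc_jp^{-js}F^*(s,\beta p^{j/d}). \]
The residue of this at $s_0$ is $c_Fp^{(l-d)(s_0-1)}r_l$, where
\[ r_l=\sum_{j=0}^dc_jp^{-j}\,\overline{a(p^{l+j-d})}. \]

It remains to find $l\ge1$ with $r_l\ne0$. Define $r_0$ by the same formula, and let $\overline{P_p}$ be the polynomial with conjugate coefficients. Then
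\[ \overline{P_p}(X)\sum_{l\ge0}r_lX^l=\sum_{j=0}^dc_jp^{-j}X^{d-j}. \]
Suppose that $r_l=0$ for all $l\ge1$. The coefficients of $1$ and $X^d$ then give $|c_d|p^{-d}=|r_0|=|c_0|$. Since $d\ge2$, this contradicts (\ref{e:cj}).
\end{proof}

\subsection{Localisation}

\begin{lemma}\label{l:local}
Let $\sigma_1,\rho\in\R$ and $\delta>0$. Suppose that $F(\sigma_1,z)$ is bounded on the half-strip $|x-\rho|\le\delta$, $y>0$. Then for every $\beta>0$, the function $G(s;\rho,\beta)$ is holomorphic for $\re s>\sigma_1+\frac1{2d}$.
\end{lemma}

\begin{proof}
Choose a smooth function $W$, supported in $[\frac12,2]$, with $\sum_{k\ge0}W(\xi/2^k)=1$ for $\xi\ge1$. For $L=2^k$, let $G_L(s)$ be the finite sum obtained by inserting $W(n/L)$ into the series $G(s;\rho,\beta)$. Put
\[ \psi(\xi)=\xi^{\sigma_1-s}e^{2\pi\xi/L}e(-\beta\xi^{1/d})W(\xi/L),\qquad\hat\psi(t)=\int_\R\psi(\xi)e(-\xi t)\,d\xi. \]
By Fourier inversion,
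\begin{equation}\label{e:GL}
G_L(s)=\int_\R F(\sigma_1,\rho+t+i/L)\,\hat\psi(t)\,dt.
\end{equation}

Let $s$ lie in a compact set, and write $\sigma=\re s$ and $\Delta=L^{1/d-1}$. We have $\psi^{(j)}\ll L^{\sigma_1-\sigma}\Delta^j$ for each $j\ge0$, and hence $\hat\psi(t)\ll L^{\sigma_1-\sigma+1}(\Delta/|t|)^j$. The first factor in (\ref{e:GL}) is bounded by a fixed power of $L$, uniformly in $t$. Since $d\ge2$, the range $|t|>\delta$ contributes less than any power of $L$.

The range $|t|\le\delta$ contributes $O(\|\hat\psi\|_1)$. Splitting at $|t|=\Delta$ and using Cauchy--Schwarz and Plancherel, we get
\[ \|\hat\psi\|_1\ll\Delta^{1/2}\|\psi\|_2+\Delta^{-1/2}\|\psi'\|_2\ll L^{\sigma_1-\sigma+1/(2d)}. \]
So $\sum_LG_L(s)$ converges locally uniformly for $\sigma>\sigma_1+\frac1{2d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:generic}]
Let $\alpha$ be generic, and suppose that $\theta(\alpha)<\sigma_1<\frac12$. Then $\alpha\in E(U,M)$ for some $M$ and some $U\in\mathcal U$ containing $\sigma_1$, and $\alpha$ is an interior point of this set. By Proposition \ref{p:cross}, $F(\sigma_1,z)$ is bounded on a half-strip $|x-\alpha|\le2\delta$, $y>0$.

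Choose a large prime $p$ as in the theorem, and an integer $b$ prime to $p$ with $|b/p-\alpha|\le\delta$. By Lemma \ref{l:local}, $G(s;b/p,\beta)$ is holomorphic at $s_0$ for every $\beta>0$. This contradicts Lemma \ref{l:pole}, so $\theta(\alpha)\ge\frac12$. Absolute convergence gives $\theta(\alpha)\le1$, and Theorem \ref{t:shape} gives the natural boundary.
\end{proof}

\section{Hankel determinant bounds}\label{s:hankel}

It remains to establish (\ref{e:hankel}), for any complex sequence with $a(n)\ll n^A$. We compare $H_N$ with a Toeplitz determinant whose symbol has size about $N^{\theta(\alpha)}$ at $\alpha$.

Fix an integer $m\ge1$ and a real number $0<\eta<1$, and put $B=A+m+1$. Implied constants may depend on $m$ and $\eta$, and $N$ is always large. For a function $g$ of period $1$, we write $\hat g(n)=\int_0^1g(\beta)e(-n\beta)\,d\beta$.

\subsection{The symbol}

Put
\[ y_0=\frac{\eta\log N}N,\qquad y_1=\frac{(\log N)^3}N, \]
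and
\[ \phi_N(\beta)=\sum_{n\ge1}a(n)e^{-2\pi ny_0}(1-e^{-2\pi ny_1})^me(n\beta). \]
The factor involving $y_1$ damps the low frequencies, which allows $\phi_N$ to be small where $\theta$ is negative. Since $1/y_0=o(N)$, we have $|\phi_N|\le N^{A+1}$. Define
\begin{align*}
h_N(\beta)&=\max\Big(-m,\ \frac{\log|\phi_N(\beta)|}{\log N}\Big),\\
v_N(\alpha)&=\sup_{\beta\in\R}\Big(h_N(\beta)-\frac{\eta^2|\alpha-\beta|}{y_0}\Big).
\end{align*}
The function $v_N$ has period $1$, takes values in $[-m,A+1]$, majorises $h_N$, and has Lipschitz constant at most $\eta^2/y_0$. Hence $V=v_N\log N$ satisfies
\begin{equation}\label{e:V}
e^V\ge\max(|\phi_N|,N^{-m}),\qquad|V|\le B\log N,\qquad|V'|\le\eta N,
\end{equation}
the last almost everywhere.

\begin{lemma}\label{l:symbol}
We have
\[ \limsup_{N\to\infty}\int_0^1v_N(\alpha)\,d\alpha\le\int_0^1\max(\theta(\alpha),-m)\,d\alpha. \]
\end{lemma}

\begin{proof}
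Let $\alpha$ be regular, and let $\sigma>\max(\theta(\alpha),-m)$. Since $h_N$ takes values in an interval of length $B$, the supremum defining $v_N(\alpha)$ may be restricted to $|\alpha-\beta|\le\kappa y_0$, where $\kappa=B\eta^{-2}$. Termwise integration gives
\[ \phi_N(\beta)=(2\pi)^m\int_{[0,y_1]^m}F\big(-m,\ \beta+i(y_0+t_1+\dots+t_m)\big)\,dt_1\cdots dt_m. \]
For $|\alpha-\beta|\le\kappa y_0$, the second argument of $F$ lies in $\Lambda_\kappa(\alpha)$ and has height at least $y_0$. Proposition \ref{p:growth} then gives
\[ \phi_N(\beta)\ll y_1^my_0^{-m-\sigma}=N^{\sigma+o(1)}, \]
uniformly in these $\beta$. Therefore $\limsup_Nv_N(\alpha)\le\max(\theta(\alpha),-m)$ for almost every $\alpha$. The $v_N$ are uniformly bounded, so the result follows from Fatou's lemma.
\end{proof}

\subsection{Comparison with a Toeplitz determinant}

Let $\mathcal T$ be the $N\times N$ Hermitian matrix with entries $\widehat{e^V}(j-k)$. For $u\in\C^N$ we have
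\begin{equation}\label{e:forms}
\begin{split}
u^*\mathcal Tu&=\int_0^1\Big|\sum_ju_je(j\beta)\Big|^2e^{V(\beta)}\,d\beta,\\
u^*\overline{\mathcal T}u&=\int_0^1\Big|\sum_ju_je(-j\beta)\Big|^2e^{V(\beta)}\,d\beta.
\end{split}
\end{equation}
By (\ref{e:V}), all eigenvalues of $\mathcal T$ and of $\overline{\mathcal T}$ are at least $N^{-m}$.

\begin{lemma}\label{l:compare}
We have $\log|H_N|\le\log\det\mathcal T+2\pi\eta N\log N+O(N)$.
\end{lemma}

\begin{proof}
Consider the $N\times N$ matrices
\[ \mathcal H=\big(a(j+k-1)e^{-2\pi(j+k-1)y_0}\big),\qquad\mathcal P=\big(\hat\phi_N(j+k-1)\big). \]
Removing the exponential factors from the rows and columns gives
\begin{equation}\label{e:detH}
\det\mathcal H=e^{-2\pi N^2y_0}H_N=N^{-2\pi\eta N}H_N .
\end{equation}
For $u,w\in\C^N$ we have
\[ u^*\mathcal Pw=\int_0^1\phi_N(\beta)e(\beta)\,\overline{\sum_ju_je(j\beta)}\ \sum_kw_ke(-k\beta)\,d\beta. \]
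Since $|\phi_N|\le e^V$, Cauchy--Schwarz and (\ref{e:forms}) show that $\mathcal T^{-1/2}\mathcal P\,\overline{\mathcal T}^{-1/2}$ has operator norm at most $1$.

The $(j,k)$ entry of $\mathcal H-\mathcal P$ is bounded by $m|a(n)|e^{-2\pi ny_1}$, where $n=j+k-1$. Put $r=\lceil N/\log N\rceil$. Write $\mathcal H-\mathcal P=\mathcal R_1+\mathcal R_2$, where $\mathcal R_1$ is supported on the first $r$ rows and $\mathcal R_2$ on the others. Then $\mathcal R_1$ has rank at most $r$ and norm $O(N^{A+1})$. The entries of $\mathcal R_2$ are $O(N^Ae^{-2\pi(\log N)^2})$, so $\|\mathcal R_2\|\le N^{-m}$.

It follows that $\mathcal Z=\mathcal T^{-1/2}\mathcal H\,\overline{\mathcal T}^{-1/2}$ is the sum of a matrix of norm at most $2$ and a matrix of rank at most $r$ and norm $O(N^B)$. All singular values of $\mathcal Z$ are thus $O(N^B)$, and all but $r$ of them are at most $2$. Therefore
\[ \log|\det\mathcal Z|\le N\log2+r\big(B\log N+O(1)\big)=O(N). \]
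Since $\det\mathcal Z=\det\mathcal H/\det\mathcal T$, the lemma follows from (\ref{e:detH}).
\end{proof}

\begin{lemma}\label{l:szego}
We have
\[ \log\det\mathcal T\le\Big(\int_0^1v_N(\alpha)\,d\alpha+B\eta\Big)N\log N. \]
\end{lemma}

\begin{proof}
Keep $V$ fixed, and let $D_n$ be the $n\times n$ Toeplitz determinant with symbol $e^V$. Szeg\H{o}'s strong limit theorem \cite[Chapter 6]{Simon} states that, for real $V$ with $\sum_{l\ge1}l|\hat V(l)|^2<\infty$,
\[ \lim_{n\to\infty}D_ne^{-n\hat V(0)}=\exp\Big(\sum_{l\ge1}l|\hat V(l)|^2\Big). \]
The sequence on the left is nondecreasing. Indeed, $D_{n+1}/D_n$ is the minimum of $\int_0^1|R(e(\beta))|^2e^{V(\beta)}\,d\beta$ over monic polynomials $R$ of degree $n$. This is at least $e^{\hat V(0)}$, by Jensen's inequality and the bound $\int_0^1\log|R(e(\beta))|\,d\beta\ge0$.

By Cauchy--Schwarz, Parseval and (\ref{e:V}),
\[ \sum_{l\ge1}l|\hat V(l)|^2\le\|V\|_2\|V'\|_2\le B\eta N\log N. \]
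Taking $n=N$ gives $\log\det\mathcal T\le N\hat V(0)+B\eta N\log N$, as claimed.
\end{proof}

\begin{proof}[Proof of (\ref{e:hankel})]
Lemmas \ref{l:symbol}, \ref{l:compare} and \ref{l:szego} together give
\[ \limsup_{N\to\infty}\frac{\log|H_N|}{N\log N}\le\int_0^1\max(\theta(\alpha),-m)\,d\alpha+(B+2\pi)\eta. \]
Let $\eta\to0$ with $m$ fixed, and then let $m\to\infty$. Monotone convergence yields (\ref{e:hankel}). The proofs of Theorem \ref{t:main}, Corollary \ref{c:euler} and Theorem \ref{t:mean} are now complete.
\end{proof}

\end{document}
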